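\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=black]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\rMSO}{\widetilde{\mathrm{MSO}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Symmetric products and macroscopic dimensions]{Symmetric products of surfaces and the gap between two macroscopic dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

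\begin{abstract}
We compute Gromov's macroscopic dimension $\dim_{mc}$ of the universal cover of the symmetric product $SP^n(M_g)$ in the range where it was unknown: for $2\le n<g$, it equals $n$. The earlier upper bounds, due to Di Cerbo, Dranishnikov, and Jauhari, were $2n-1$, and $2n-2$ for even $g-n$. We then show that every closed oriented manifold of dimension $d\ge4$ receives a degree one map from a closed manifold whose universal cover has $\dim_{mc}=2$. This gives closed $d$-manifolds for which $\dim_{mc}$ is $2$ while its Lipschitz version $\dim_{MC}$ is $d$, the largest gap possible. Finally, we list all pairs of values that the two dimensions take on universal covers of closed manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Lebesgue's covering theorem, no map from $\R^d$ to a polyhedron of smaller dimension has uniformly bounded fibers. Gromov~\cite{Gr} turned this property into an invariant of metric spaces, the \emph{macroscopic dimension} $\dim_{mc}$. He conjectured that positive scalar curvature on a closed $d$-manifold $M$ forces $\dim_{mc}\wt M\le d-2$. A proof is announced in~\cite{OAI}; we make no use of it. Dranishnikov~\cite{Dr2} defined a second invariant $\dim_{MC}\ge\dim_{mc}$ by allowing only Lipschitz maps.

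The two invariants are best understood in the top degree. A rationally essential $d$-manifold with amenable fundamental group has $\dim_{MC}\wt M=d$, see~\cite{Dr1}. If the group is also a geometrically finite duality group of cohomological dimension larger than $d$, then $\dim_{mc}\wt M\le d-1$, see~\cite{Dr3}. When $\wt M$ is not spin, the results of~\cite{BD} and~\cite{DD} can lower this bound by one more. Brunnbauer and Hanke~\cite{BH} found related examples of enlargeable manifolds with small universal covers.

Di Cerbo, Dranishnikov, and Jauhari discovered that the difference is visible on a classical family of projective manifolds, the symmetric products $SP^n(M_g)$ of a closed orientable surface of genus $g$. For $n\ge g$, both dimensions of the universal cover equal $2g$. For $2\le n<g$, they proved in~\cite[Theorem 10.1]{DDJ} that
\[
\dim_{MC}\wt{SP^n(M_g)}=2n,\qquad
\dim_{mc}\wt{SP^n(M_g)}\le
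\begin{cases}2n-1&\text{if $g-n$ is odd,}\\ 2n-2&\text{if $g-n$ is even.}\end{cases}
\]
These manifolds and those of~\cite{Dr3} are the separating examples recorded in the recent survey~\cite[Section 2.9]{Dr4}.

Two questions remain: what is the actual value of $\dim_{mc}$ here, and how far apart can the two dimensions be? We answer both. First, we prove that
\[
\dim_{mc}\wt{SP^n(M_g)}=n\qquad\text{for all }2\le n<g.
\]
Second, for every $d\ge4$ we construct a closed $d$-manifold $M$ with free abelian fundamental group such that
\[
\dim_{mc}\wt M=2\qquad\text{and}\qquad\dim_{MC}\wt M=d,
\]
and we show that no larger gap is possible. For comparison, products of the four-dimensional examples of~\cite{DDJ} reach $\dim_{mc}=\frac12\dim_{MC}$, and we know of no earlier example below this ratio.

\subsection{Organization}
Section~\ref{prelim} collects the definitions and the known results that we use. Section~\ref{skeleta} treats manifolds with fundamental group $\Z^m$. Its main result, Theorem~\ref{general}, bounds $\dim_{mc}$ when the low-dimensional homology of the universal cover is finitely generated. In Section~\ref{symm}, we check its hypotheses for symmetric products and obtain the exact value in Theorem~\ref{mainA}.

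Section~\ref{degone} is independent of Sections~\ref{skeleta} and~\ref{symm}. There we show that every closed oriented manifold of dimension at least four is the target of a degree one map from a manifold with $\dim_{mc}=2$; see Theorem~\ref{mainB}. The examples with the largest gap appear in Corollary~\ref{gap}. In Section~\ref{values}, Theorem~\ref{mainC} determines all pairs $(\dim_{mc},\dim_{MC})$, and we end with a consequence for scalar curvature and a question.

\section{Preliminaries}\label{prelim}

In this section, we fix the terminology and state the results taken from the literature. Manifolds are smooth, and they are connected except in bordism arguments. The universal cover of a closed manifold carries a lifted Riemannian metric.

\subsection{Macroscopic dimensions}
A map from a metric space is \emph{uniformly cobounded} if the diameters of its fibers have a common bound.

\begin{defn}[\cite{Gr},~\cite{Dr2}]
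We write $\dim_{mc}Y\le k$ if $Y$ has a continuous uniformly cobounded map to a $k$-dimensional simplicial complex. We write $\dim_{MC}Y\le k$ if the map can also be chosen proper and Lipschitz for the uniform metric on the complex.
\end{defn}

If a map $M'\to M$ of closed manifolds is an isomorphism on $\pi_1$, then each of the two dimensions of $\wt{M'}$ is at most the same dimension of $\wt M$. Multiplying by $\R$ raises either dimension by at most one. Both facts follow directly from the definition.

A closed oriented manifold $M$ is \emph{rationally essential} if $[M]$ has non-zero image in $H_*(B\pi_1(M);\mathbb Q)$. This holds, for instance, when $M$ has a map of non-zero degree to a torus.

\begin{thm}[{\cite[Theorem 7.2]{Dr1}}]\label{amenable}
A rationally essential closed $d$-manifold $M$ with amenable fundamental group has $\dim_{MC}\wt M=d$.
\end{thm}

\begin{prop}\label{lower}
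Let $M$ be a closed manifold. If there are maps $\iota:T^l\to M$ and $\rho:M\to T^l$ with $\rho\iota$ homotopic to the identity, then $\dim_{mc}\wt M\ge l$.
\end{prop}

\begin{proof}
Take $\rho$ smooth. Its lift $\wt\rho$ is Lipschitz, and $\wt\rho\,\wt\iota$ is at bounded distance from the identity of $\R^l$. Hence, if $f$ is uniformly cobounded on $\wt M$, then $f\wt\iota$ is uniformly cobounded on $\R^l$. Now use $\dim_{mc}\R^l=l$.
\end{proof}

\subsection{Symmetric products}\label{facts}
Fix a complex structure on $M_g$ and a point $p\in M_g$. The complex $n$-manifold $SP^n(M_g)$ consists of the effective divisors of degree $n$. It contains the smooth hypersurface $p+SP^{n-1}(M_g)$, whose complement is $SP^n(M_g\setminus p)$. We need three facts.
\begin{enumerate}
\item[(S1)] For $n\ge2$, we have $\pi_1(SP^n(M_g\setminus p))=\pi_1(SP^n(M_g))=H_1(M_g)=\Z^{2g}$.
\item[(S2)] The space $SP^n(M_g\setminus p)\simeq SP^n(\bigvee_{2g}S^1)$ is homotopy equivalent to the $n$-skeleton of $T^{2g}$ with its product cell structure, see~\cite{Ong},~\cite{KS}.
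\item[(S3)] The total Chern class of $SP^n(M_g)$ is $(1+\eta)^{n-2g+1}\prod_{i=1}^g(1+\eta-a_i^*b_i^*)$. Here $a_i^*,b_i^*$ have degree one and $\eta$ is dual to the above hypersurface, see~\cite{Mac}.
\end{enumerate}

\subsection{Spheres and their products}
We write $\pi^s_*$ for reduced stable homotopy and $\pi_s^*$ for stable cohomotopy.

\begin{prop}\label{freud}
Let $K$ be a wedge of $c$ spheres of dimension $k\ge2$, with inclusions $\iota_1,\dots,\iota_c$. The map $\pi_i(K)\to\pi_i^s(K)$ is bijective for $i\le2k-2$ and onto for $i=2k-1$. Its kernel in degree $2k-1$ consists of the sums of Whitehead products $\sum_{j=1}^c[\iota_j,y_j]$ with $y_j\in\pi_k(K)$.
\end{prop}

\begin{proof}
The first claim is Freudenthal's theorem. By Hilton's theorem~\cite{Hi}, $\pi_{2k-1}(K)$ is the sum of $c$ copies of $\pi_{2k-1}(S^k)$ and the free abelian group on the $[\iota_i,\iota_j]$ with $i<j$. Whitehead products are stably trivial, and the kernel of stabilization on $\pi_{2k-1}(S^k)$ is generated by $[\iota,\iota]$, see~\cite[Chapter XII]{Wh}. So the kernel is generated by all the $[\iota_i,\iota_j]$, and bilinearity gives the stated form.
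\end{proof}

Let $W^{2k}_c$ be the connected sum of $c$ copies of $S^k\times S^k$ with an open ball removed. It deformation retracts to a wedge of $k$-spheres $A_1,B_1,\dots,A_c,B_c$, and its boundary represents $\sum_j[A_j,B_j]$.

For a generically immersed $k$-sphere $x$ in a simply connected $2k$-manifold, let $\mu(x)$ be the algebraic number of double points. It lies in $\Z$ for even $k$ and in $\Z_2$ for odd $k$. If $k$ is even and the normal bundle is trivial, then $x\cdot x=2\mu(x)$.

\begin{thm}\label{embed}
Let $V$ be a simply connected $2k$-manifold, $k\ge2$, not necessarily compact. Suppose that $V$ contains $c$ mutually disjoint pairs $(x_j,y_j)$ of immersed $k$-spheres with trivial normal bundles such that $\mu(x_j)=\mu(y_j)=0$ and $x_j\cdot y_j=1$. Then $W^{2k}_c$ embeds topologically in $V$.
\end{thm}

For $k\ge3$, this is the Whitney trick~\cite[Chapter 5]{Wa}. For $k=2$, it is due to Freedman~\cite{Fr}; see the hyperbolic embedding theorem in~\cite[Section 2]{PRT}.

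\section{Bounded deformations into skeleta}\label{skeleta}

In this section, $X$ is a triangulated closed $d$-manifold with $\pi_1(X)=\Z^m$, and $2\le k\le d$. We assume throughout that
\begin{equation}\label{hyp}
m>d\quad\text{and}\quad H_i(\wt X;\Z)\text{ is a finitely generated abelian group for }i<d-k.
\end{equation}
Give $\R^m$ the sup norm and the unit cubical structure, and fix an equivariant map $u:\wt X\to\R^m$. Any map at bounded distance from $u$ is uniformly cobounded. So our aim is to find such a map with values in the $k$-skeleton.

Dranishnikov~\cite{Dr3} removed the first obstruction to this problem using the vanishing of $H^{lf}_d(\R^m;\Z)$. We show that locally finite homology removes all of the stable obstructions. The passage from a lifting problem to a stable class is modeled on the Euler class of Klein and Williams~\cite{KW}.

\subsection{The stable obstruction}
A \emph{box} is a product of compact intervals with integer endpoints. For a closed simplex $s$ of $\wt X$ and an integer $R\ge1$, let $Q_R(s)$ be the smallest box containing the $R$-neighborhood of $u(s)$. This box grows with $s$ and with $R$, and it depends equivariantly on $s$. For $0\le i\le j$, put
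\[
h_q(j,i)=\varinjlim_R\ \pi_q\ \holim_{s}\ \Sigma^\infty\bigl(Q_R(s)^{(j)}/Q_R(s)^{(i)}\bigr),
\]
where $s$ runs over the poset of simplices of $\wt X$.

Concretely, for a diagram of based spaces $Z(s)$, the $t$-th space of the spectrum $\holim_s\Sigma^\infty Z(s)$ consists of the families of maps $s\to\Omega^\infty\Sigma^\infty\Sigma^tZ(s)$ that are compatible with passing to faces. Cofiber sequences of spectra are fiber sequences, and homotopy limits preserve these. So for $i\le j\le l$ we have exact sequences
\[
\cdots\to h_q(j,i)\to h_q(l,i)\to h_q(l,j)\xrightarrow{\ \partial\ }h_{q-1}(j,i)\to\cdots.
\]
The restrictions $u|_s:s\to Q_R(s)$ define classes $e_i\in h_0(m,i)$, and $e_i$ maps to $e_j$ for $i\le j$.

\begin{prop}\label{exact}
For $k<j\le m$, the sequence
\[
h_1(j+1,j)\xrightarrow{\ \partial\ }h_0(j,j-1)\xrightarrow{\ \partial\ }h_{-1}(j-1,j-2)
\]
is exact.
\end{prop}

\begin{proof}
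For a cube $\sigma$ of $\R^m$, let $Y^R_\sigma$ be the union of the simplices $s$ with $\sigma\not\subset Q_R(s)$. This is a subcomplex of $\wt X$ that omits finitely many simplices. It decreases with $R$, and $\bigcap_RY^R_\sigma=\emptyset$.

The space $Q_R(s)^{(l)}/Q_R(s)^{(l-1)}$ is a finite wedge of the spheres $\sigma/\partial\sigma$, and a finite wedge of spectra is equivalent to their product. Hence the corresponding diagram of spectra is equivalent to a product over all $l$-cubes $\sigma$. The factor indexed by $\sigma$ has the value $\Sigma^\infty S^l$ when $\sigma\subset Q_R(s)$, and is a point otherwise. Its homotopy limit is the spectrum of maps from $\wt X/Y_\sigma^R$ to $\Sigma^\infty S^l$. Therefore,
\begin{equation}\label{E1}
h_{l-j}(l,l-1)=\varinjlim_R\prod_{\dim\sigma=l}\pi_s^j(\wt X,Y^R_\sigma).
\end{equation}

To find the component of $\partial$ at an $(l-1)$-cube $\tau$, collapse everything in the $l$-skeleton except the open cube $\tau$ and the finitely many open $l$-cubes adjacent to it. This operation is natural in $s$. On the summand of such a cube $\sigma$, the connecting map is the fixed map $\sigma/\partial\sigma\to\Sigma(\tau/\partial\tau)$, whose degree is the incidence number $[\sigma:\tau]$. Thus, up to an overall sign,
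\begin{equation}\label{d1}
(\partial z)_\tau=\sum_{\sigma\supset\tau}[\sigma:\tau]\,z_\sigma,
\end{equation}
where $z_\sigma$ is carried to $\pi_s^j(\wt X,Y^R_\tau)$ using $Y^R_\tau\subset Y^R_\sigma$.

The group $G=\varinjlim_R\pi_s^j(\wt X,Y^R_\sigma)$ is the compactly supported stable cohomotopy group of $\wt X$ in degree $j$, so it does not depend on $\sigma$. By the Atiyah--Hirzebruch spectral sequence and Poincar\'e duality, $G$ has a finite filtration by subquotients of
\[
H^p_c(\wt X;\pi^s_{p-j}(S^0))\cong H_{d-p}(\wt X;\pi^s_{p-j}(S^0)),\qquad j\le p\le d.
\]
Here $d-p<d-k$. So $G$ is finitely generated by~\eqref{hyp}, and $G=0$ if $j>d$.

It follows that $\pi_s^j(\wt X,Y^R_\sigma)\to G$ is onto for large $R$. For each $R$, its kernel is finitely generated because $\wt X/Y^R_\sigma$ is a finite complex. Hence this kernel dies at some stage $R'\ge R$. Both statements hold uniformly in $\sigma$, since there are finitely many $\Z^m$-orbits of cubes. Thus, the natural map from~\eqref{E1} to $\prod_\sigma G$ is an isomorphism.

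By~\eqref{d1}, our sequence is now a piece of the complex of locally finite cellular chains of $\R^m$ with coefficients in $G$. Its homology is
\[
H_j^{lf}(\R^m;G)\cong H^{m-j}(\R^m;G).
\]
This vanishes for $j<m$. For $j=m$ it also vanishes, because $m>d$ gives $G=0$.
\end{proof}

\begin{cor}\label{vanish}
The class $e_k$ is zero.
\end{cor}

\begin{proof}
Clearly $e_m=0$. Suppose that $e_j=0$ for some $j>k$. Then $e_{j-2}$ comes from $h_0(j,j-2)$. Let $z\in h_0(j,j-1)$ be the image of such a lift. Then $z$ maps to $e_{j-1}$, and $\partial z=0$ in $h_{-1}(j-1,j-2)$. By Proposition~\ref{exact}, $z$ comes from $h_1(j+1,j)$, so it dies in $h_0(j+1,j-1)$. Hence $e_{j-1}=0$.
\end{proof}

\begin{prop}\label{desusp}
For some $R$, there is a map $f:\wt X^{(2k-1)}\to\R^m$ with $f(s)\subset Q_R(s)^{(k)}$ for each simplex $s$ of $\wt X^{(2k-1)}$, such that $f:\partial s\to Q_R(s)^{(k)}$ is stably trivial for each $2k$-simplex $s$.
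\end{prop}

\begin{proof}
Choose $R$ at which $e_k$ vanishes, and write $Q=Q_R$. Let $\Phi(s)$ be the homotopy fiber of
\[
Q(s)\to\Omega^\infty\Sigma^\infty\bigl(Q(s)/Q(s)^{(k)}\bigr).
\]
A null-homotopy of the family representing $e_k$ gives a compatible family of maps $\varphi_s:s\to\Phi(s)$.

Constant paths define natural maps $Q(s)^{(k)}\to\Phi(s)$. Since $Q(s)$ is contractible, $\pi_i(\Phi(s))=\pi_i^s(Q(s)^{(k)})$, and these maps induce stabilization. The space $Q(s)^{(k)}$ is homotopy equivalent to a wedge of $k$-spheres. So the maps are $(2k-1)$-connected by Proposition~\ref{freud}.

By induction on $\dim s\le2k-1$, we can therefore choose compatible maps $f_s:s\to Q(s)^{(k)}$ together with compatible homotopies from $f_s$ to $\varphi_s$ in $\Phi(s)$. Indeed, the data already chosen on $\partial s$ define an element of $\pi_{\dim s}(\Phi(s),Q(s)^{(k)})=0$. If $\dim s=2k$, then $f|_{\partial s}$ is homotopic in $\Phi(s)$ to $\varphi_s|_{\partial s}$, which is null-homotopic. So $f|_{\partial s}$ is stably trivial.
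\end{proof}

\subsection{The middle dimension}
When $d=2k$, a sum of Whitehead products is left on each top simplex. As in stable surgery theory, we absorb these in copies of $S^k\times S^k$. Passing to a coarser grid ensures that a fixed number of copies per large cube is enough.

\begin{thm}\label{general}
Assume~\eqref{hyp}. Then $\dim_{mc}\wt X\le k$ in each of the following cases:
\begin{enumerate}
\item $d<2k$;
\item $d=2k$, and $W_c^{2k}$ embeds topologically in $\wt X$ for every $c$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), the map $f$ of Proposition~\ref{desusp} is defined on all of $\wt X$, and we are done. Consider case (2). Let $\mathcal B$ be the set of barycenters of the $d$-simplices, and extend $f$ radially to $\wt X\setminus\mathcal B$.

The $k$-skeleton of the box $[-7,7]^m$ is homotopy equivalent to a wedge of $c$ spheres, where $c$ depends only on $m$ and $k$. Fix a copy $W\subset\wt X$ of $W_c^{2k}$ and a standard closed ball $\Delta$ in its interior. Choose an integer $L$ so large that:
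\begin{itemize}
\item every $Q_R(s)$ has diameter at most $L$, and $u(W)\subset[-L,L]^m$;
\item the translates $W(v)$ of $W$ by the elements $Lv$, $v\in\Z^m$, are disjoint;
\item any two points of $u^{-1}([-L,L]^m)$ are joined by a path in $u^{-1}((-2L,2L)^m)$.
\end{itemize}
For the last condition, cover $\wt X$ by the translates of a compact path-connected set that meets its translates by the standard generators. Let $\Delta(v)\subset W(v)$ be the translate of $\Delta$.

\emph{Moving the punctures.} For $b\in\mathcal B$, choose $v(b)\in\Z^m$ with $|u(b)-Lv(b)|\le L$. Join $b$ to an interior point of $\Delta(v(b))$ by an arc in $u^{-1}(Lv(b)+(-2L,2L)^m)$. These arcs form a locally finite family. Since $d\ge4$, we can take them smooth, embedded, and disjoint. Pushing along them gives a diffeomorphism $\phi$ of $\wt X$ such that $\phi(b)$ is interior to $\Delta(v(b))$ and $|u\phi-u|\le4L$.

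\emph{Coarsening the grid.} Let $\kappa:\R^m\to\R^m$ be given in each coordinate by the piecewise linear extension of the function $j\mapsto L\lfloor j/L\rfloor$ on $\Z$. It moves points by at most $L$. It takes the $k$-skeleton of the unit grid into the $k$-skeleton $K$ of the grid of mesh $L$. The map
\[
f'=\kappa f\phi^{-1}:\wt X\setminus\phi(\mathcal B)\to K
\]
satisfies $|f'-u|\le6L$. So $f'$ takes $W(v)\setminus\phi(\mathcal B)$ into
\[
K(v)=K\cap\bigl(Lv+[-7L,7L]^m\bigr)\simeq\textstyle\bigvee_cS^k.
\]

\emph{Filling in.} If $s$ has barycenter $b$ and $v(b)=v$, then $\kappa(Q_R(s)^{(k)})\subset K(v)$. By Proposition~\ref{desusp}, the restriction of $f'$ to a small sphere around $\phi(b)$ is stably trivial in $K(v)$. There are finitely many punctures in $\Delta(v)$, and $\partial\Delta(v)$ represents the sum of the small spheres around them. In $W(v)\setminus\operatorname{Int}\Delta(v)$, the class of $\partial W(v)$ differs from $\pm\partial\Delta(v)$ by $\sum_j[A_j,B_j]$. Hence $f':\partial W(v)\to K(v)$ is stably trivial.

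By Proposition~\ref{freud}, this map represents $\sum_{j=1}^c[\iota_j,y_j]$ for some $y_j$. The map $W(v)\to K(v)$ defined by $A_j\mapsto\iota_j$ and $B_j\mapsto y_j$ has the same boundary class. So $f'|_{\partial W(v)}$ extends to a map $W(v)\to K(v)$. Replace $f'$ by this extension on each $W(v)$. The result is a continuous map $\wt X\to K$ within distance $8L$ of $u$.
\end{proof}

\section{Macroscopic dimension of symmetric products}\label{symm}

In this section, we apply Theorem~\ref{general} with $k=n$ to $X=SP^n(M_g)$, where $2\le n<g$. Here $d=2n$ and $m=2g$, so $m>d$. The homology of $\wt X$ was studied by B\"okstedt and Rom\~ao~\cite{BR}. The part that we need has a short proof.

\begin{prop}\label{fg}
The group $H_i(\wt X;\Z)$ is finitely generated for $i<n$.
\end{prop}

\begin{proof}
For $1\le j\le n$, let $X_j$ be the maximal abelian cover of $SP^j(M_g)$, and let $V_j\subset X_j$ be the preimage of $SP^j(M_g\setminus p)$. By (S1) and (S2), $V_j$ is homotopy equivalent to the $j$-skeleton of $\R^{2g}$, so it is $(j-1)$-connected. The Thom isomorphism gives an exact sequence
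\[
H_i(V_j)\to H_i(X_j)\to H_{i-2}(X_{j-1}).
\]
Since $X_1$ is connected, induction on $j$ shows that $H_i(X_j)$ is finitely generated for $i<j$.
\end{proof}

\begin{prop}\label{handles}
For every $c$, the manifold $W_c^{2n}$ embeds topologically in $\wt X$.
\end{prop}

\begin{proof}
We first find two tori in $\wt X$ that meet once. Write $M_g$ as a sphere with $g$ holes, denoted $S$, with one-holed tori attached along its boundary circles $\gamma_1,\dots,\gamma_g$. Fix a base point in the interior of $S$. Let $\alpha_i$ be a based loop that crosses $\gamma_i$, runs around a non-separating simple curve in the $i$-th torus, crosses $\gamma_i$ again, and meets no other $\gamma_j$. For $i\le n$, put
\[
\delta_i=\alpha_i\alpha_g\alpha_i^{-1}\alpha_g^{-1}.
\]
Since $n<g$, the loop $\delta_i$ crosses $\gamma_i$ exactly four times, transversally, and it misses $\gamma_j$ for $j\le n$, $j\ne i$. Choose $p$ away from all these curves, and define $\Gamma,D:T^n\to SP^n(M_g\setminus p)$ by
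\[
\Gamma(t)=\gamma_1(t_1)+\dots+\gamma_n(t_n),\qquad D(t)=\delta_1(t_1)+\dots+\delta_n(t_n).
\]
All the $\gamma_i$ and $\delta_i$ are null-homologous, so both maps lift to $V=V_n\subset\wt X$.

The torus $\Gamma$ is embedded, and it has a product of annuli as a neighborhood. We have $D(t)\in\Gamma(T^n)$ exactly when $\delta_i(t_i)\in\gamma_i$ for every $i$. This gives $4^n$ transversal intersections.

Let $\theta:M_g\to\R/\Z$ vanish on $S$ and have degree one on each $\alpha_i$. The map $\sum z_i\mapsto\sum\theta(z_i)$ lifts to a function $\Theta:\wt X\to\R$, which is constant on each lift of $\Gamma$. The lift of $\theta\delta_i$ starting at $0$ takes the values $0,1,2,1$ at the four crossings. So, for a suitable lift $\wt D$, the function $\Theta\wt D$ vanishes at exactly one of the $4^n$ intersections. The lift $\wt\Gamma$ through that point meets $\wt D$ only there. With a suitable orientation, the classes $x=[\wt\Gamma]$ and $y=[\wt D]$ in $H_n(V)$ satisfy
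\[
x\cdot x=0,\qquad x\cdot y=1.
\]

Next, we replace the tori by spheres. The manifold $V$ is homotopy equivalent to a wedge of $n$-spheres, so $H_n(V)=\pi_n(V)$. The classes $\eta,a_i^*,b_i^*$ vanish on $V$, so by (S3) all Chern classes of $V$ vanish. By Bott's theorem, a complex bundle of rank $n$ over $S^n$ with zero Chern classes is trivial. Thus $V$ is parallelizable. By the Smale--Hirsch theorem, each class in $H_n(V)$ is represented by an immersed sphere with trivial normal bundle.

If $n$ is even, it follows that $y\cdot y$ is even. We replace $y$ by $y-\frac12(y\cdot y)x$, and then $\mu(x)=\mu(y)=0$. If $n$ is odd and $\mu(x)=1$, we replace $x$ by its connected sum with a deck translate of itself that is disjoint from $x$ and $y$. This makes $\mu(x)=0$ in $\Z_2$ and keeps $x\cdot y=1$. We then treat $y$ in the same way.

Finally, take $c$ disjoint deck translates of the pair $(x,y)$ and apply Theorem~\ref{embed} to $V$.
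\end{proof}

\begin{thm}\label{mainA}
For $2\le n<g$, we have $\dim_{mc}\wt{SP^n(M_g)}=n$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{general}~(2) and Propositions~\ref{fg} and~\ref{handles}. For the lower bound, consider the map $T^n\to X$ given by $t\mapsto\sum_{i\le n}\alpha_i(t_i)$. It identifies $\pi_1(T^n)$ with a direct summand of $\pi_1(X)$. Hence it has a left homotopy inverse, and Proposition~\ref{lower} applies.
\end{proof}

\begin{rem}
Together with~\cite[Theorem 10.1]{DDJ}, this completes the computation. For $n\ge2$, the pair $(\dim_{mc},\dim_{MC})$ of the universal cover of $SP^n(M_g)$ is $(n,2n)$ if $n<g$, and $(2g,2g)$ if $n\ge g$. In particular, the parity of $g-n$ plays no role.
\end{rem}

\section{Degree one maps and macroscopic dimension two}\label{degone}

In this section, we construct manifolds on which the two dimensions are as far apart as possible. Let $N$ be a closed oriented $d$-manifold with $d\ge3$. Triangulate $P=N\times T^{d-2}$, put $\pi=\pi_1(P)$, and let $K$ be the $2$-skeleton of $\wt P$. We build a bundle $B\to P$ that records bounded maps to $K$, and we lift the bordism class of $N$ to $B$.

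\subsection{A space of bounded families}
For a CW complex $Z$, put
\[
F(Z)=\Bigl|\,\bigcup_C\operatorname{Sing}(C^\pi)\Bigr|,
\]
where $C$ runs over the finite subcomplexes of $Z$ and $C^\pi$ has the product topology. The functor $F$ preserves homotopies. It comes with coordinate projections $\ev_\gamma:F(Z)\to Z$ for $\gamma\in\pi$.

The simply connected $2$-complex $K$ is homotopy equivalent to a wedge $V$ of $2$-spheres. So $F(K)\simeq F(V)$. The latter is the directed union of the spaces $|\operatorname{Sing}(V_0^\pi)|$ over the finite subwedges $V_0$. In particular, $F(K)$ is simply connected.

Let $\pi$ act on $F(K)$ by $(hz)_\gamma=h\,z_{h^{-1}\gamma}$, and form the bundle
\[
B=\bigl(\wt P\times F(K)\bigr)/\pi\longrightarrow P.
\]
Then $\pi_1(B)=\pi$.

\begin{prop}\label{univ}
If a closed manifold $M$ has a map to $B$ that is an isomorphism on $\pi_1$, then $\dim_{mc}\wt M\le2$.
\end{prop}

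\begin{proof}
The map gives an equivariant map $\varphi:\wt M\to F(K)$. Let $\mathcal D\subset\wt M$ be a compact set whose translates cover $\wt M$. The set $\varphi(\mathcal D)$ lies in finitely many simplices. So there is a finite subcomplex $C\subset K$ with $\ev_\gamma\varphi(\mathcal D)\subset C$ for all $\gamma$. The map $f=\ev_1\varphi:\wt M\to K$ satisfies
\[
f(h\mathcal D)=h\,\ev_{h^{-1}}\varphi(\mathcal D)\subset hC.
\]
If a fiber of $f$ meets both $h\mathcal D$ and $h'\mathcal D$, then $h^{-1}h'$ belongs to the finite set $\{\gamma:\gamma C\cap C\ne\emptyset\}$. So $f$ is uniformly cobounded.
\end{proof}

\subsection{Operators on the bordism of the fiber}
We write $\MSO_*$ for oriented bordism. The next result is a vanishing statement for cross-effects in the sense of Eilenberg and Mac Lane~\cite{EM}.

\begin{prop}\label{cross}
Let $U=U_1\vee\dots\vee U_r$, where each $U_i$ is a finite wedge of $2$-spheres. Let $\rho_i:U\to U$ collapse $U_i$ to the base point and fix the other summands. For any set $I$, let $\rho_i$ act on $U^I$ coordinatewise. Then the idempotent $\varepsilon=\prod_{i=1}^r(1-\rho_{i*})$ is zero on $\MSO_q(U^I)$ for $q<r$.
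\end{prop}

\begin{proof}
We first prove the claim for $(\Omega U)^I$. By Hilton's theorem~\cite{Hi}, multiplying the loops of the basic Whitehead products $w:S^{|w|+1}\to U$ of weight $|w|\le r$ gives a map
\[
\prod_{|w|\le r}\Omega S^{|w|+1}\to\Omega U
\]
that is an isomorphism on homotopy groups through degree $r$. Its $I$-th power has the same property, so it is an isomorphism on $\MSO_q$ for $q<r$.

The composition $\rho_iw$ is null-homotopic if $w$ involves a sphere of $U_i$, and it equals $w$ otherwise. So $\rho_i$ corresponds to the map that collapses the factors involving $U_i$. The space $Z_w=(\Omega S^{|w|+1})^I$ is $(|w|-1)$-connected. After CW approximation, the finite product $\prod_wZ_w$ splits stably into the smash products $\bigwedge_{w\in J}Z_w$. The operator $\varepsilon$ projects onto the summands for which $J$ involves every $U_i$. For these, $\sum_{w\in J}|w|\ge r$, so the smash product is $(r-1)$-connected. This proves the claim for $(\Omega U)^I$.

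Now use the bar spectral sequence~\cite{Se}
\[
E^1_{p,q}=\MSO_q((\Omega Y)^p)\Longrightarrow\MSO_{p+q}(Y),
\]
which is natural for based maps, with $Y=U^I$. Each $(\Omega Y)^p$ is a power of $\Omega U$. So $\varepsilon$ vanishes on $E^1_{p,q}$ for $q<r$. Hence $\varepsilon$ is nilpotent on $\MSO_q(Y)$ for $q<r$, and a nilpotent idempotent is zero.
\end{proof}

Fix $q\ge1$, and consider the $\pi$-module $H=\rMSO_q(F(K))\cong\rMSO_q(F(V))$. Let $A$ be the ring of all functions $\pi\to\Z$, with the action $(ha)(\gamma)=a(h^{-1}\gamma)$. For $a\in A$, define a self-map of $F(V)$ by applying, in the coordinate $\gamma$, a based map of degree $a(\gamma)$ to each sphere of $V$. It preserves the part of $F(V)$ coming from each finite subwedge, even when $a$ is unbounded. Let $\psi(a)\in\End(H)$ be the induced operator.

\begin{prop}\label{psi}
The operators $\psi(a)$ have the following properties.
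\begin{enumerate}
\item $\psi(0)=0$, $\psi(1)=1$, and $\psi(ab)=\psi(a)\psi(b)$.
\item $h\psi(a)h^{-1}=\psi(ha)$ for $h\in\pi$.
\item For $r>q$ and $a_1,\dots,a_r\in A$,
\[
\sum_{S\subset\{1,\dots,r\}}(-1)^{r-|S|}\,\psi\Bigl(\sum_{i\in S}a_i\Bigr)=0.
\]
Consequently, all finite differences of $\psi$ of order $q+1$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
Maps between finite wedges of $2$-spheres are determined up to homotopy by their effect on $H_2$. Homotopies chosen separately in each coordinate combine to a homotopy $V_0^\pi\times[0,1]\to V_1^\pi$. This gives (1). It also shows that $\psi(a)$ commutes with $F(\lambda)_*$ for every map $\lambda:V\to V$.

The element $h$ acts on $H$ as the composition of such an operator $F(\lambda)_*$ and the shift of coordinates. The shift conjugates $\psi(a)$ to $\psi(ha)$, which gives (2).

For (3), let $U$ be the wedge of $r$ copies of a finite subwedge $V_0$. Consider maps $V_0^\pi\to U^\pi\to V_0^\pi$. The first is the pinch map in each coordinate. The second has degree $a_i(\gamma)$ on the $i$-th copy in the coordinate $\gamma$. On $\rMSO_q(V_0^\pi)$, the sum in (3) is the composition of these two maps with $\varepsilon$ inserted between them. It vanishes by Proposition~\ref{cross}. The last assertion follows by adding the identities for $r=q+1$ and $r=q+2$.
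\end{proof}

\begin{prop}\label{cobound}
For every epimorphism $\xi:\pi\to\Z$, there is $D\in\End(H)$ such that $hDh^{-1}=D+\xi(h)\cdot1$ for all $h\in\pi$. Consequently, the cap product with $\xi\in H^1(P;\Z)$ is zero on the homology $H_*(P;H)$ with local coefficients.
\end{prop}

\begin{proof}
We regard a function $a:\Z\to\Z$ as the element $\gamma\mapsto a(-\xi(\gamma))$ of $A$. Let $\Lambda\subset\End(H)$ be the ring generated by the corresponding operators $\psi(a)$. By Proposition~\ref{psi}~(2), conjugation by $h$ acts on $\Lambda$ as $t^{\xi(h)}$. Here $t$ is a ring automorphism with $t\psi(a)=\psi(a(\,\cdot+1))$. We must show that $1$ lies in the additive subgroup $(t-1)\Lambda$. Put $\ell=(q+1)!$ and $c=\ell^q$.

\emph{Step 1: there is $D_1\in\Lambda$ with $(t^c-1)D_1=c\cdot1$.} Let $x(z)=\lfloor z/c\rfloor$, so that $x(z+c)=x(z)+1$. For integers $i$ and $j$, let $\beta(i,j)$ be the class of $\psi(i+jx)$ in the abelian group $\Lambda/(t^c-1)\Lambda$. Then
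\[
\beta(i+j,j)=\beta(i,j).
\]
By Proposition~\ref{psi}~(3), $\beta(i,0)$ is an integer combination of $\beta(i,1),\dots,\beta(i,q+1)$, with coefficients independent of $i$. Hence $i\mapsto\beta(i,0)$ is $\ell$-periodic. Its differences of order $q+1$ also vanish. So the additive map on $\Z[y]$ given by $y^i\mapsto\beta(i,0)$ kills the ideal generated by $y^\ell-1$ and $(y-1)^{q+1}$.

Modulo $y^\ell-1$, the element $\ell(y-1)$ is a multiple of $(y-1)^2$. Iterating, we see that $\ell^q(y-1)$ belongs to the ideal. Since $y-1$ maps to the class of $\psi(1)-\psi(0)=1$, Step 1 follows.

\emph{Step 2: there is $e\in\Lambda$ with $t^ce=e$ and $\sum_{i=0}^{c-1}t^ie=1$.} For a subset $S$ of the cyclic group $\Z/(c\,q!)$, let $\chi_S$ be the characteristic function of its preimage in $\Z$. Put
\[
e_S=\sum_{S'\subset S}(-1)^{|S|-|S'|}\psi(\chi_{S'}).
\]
Then $te_S=e_{S-1}$, and inclusion--exclusion gives $\sum_Se_S=\psi(1)=1$. By Proposition~\ref{psi}, $e_S=0$ unless $1\le|S|\le q$.

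The translation stabilizer of such a set has order dividing $|S|$, and hence $q!$. So the length of its orbit is divisible by $c$. Choose one set in each of these orbits. Let $e$ be the sum of the $e_S$ over the distinct translates $S$ of the chosen sets by multiples of $c$. This $e$ has both properties.

\emph{Step 3.} We have
\[
ce=(t^c-1)(eD_1)\qquad\text{and}\qquad1-ce=\sum_{i=0}^{c-1}(t^i-1)e.
\]
Both elements lie in $(t-1)\Lambda$, so their sum $1$ does too. This produces $D$.

The identity for $D$ says that $\xi$ maps to zero in $H^1(P;\End(H))$. The cap product with $\xi$ on $H_*(P;H)$ equals the cap product with this image, taken with respect to the pairing $\End(H)\otimes H\to H$. So it is zero.
\end{proof}

\subsection{Lifting the bordism class}

\begin{prop}\label{lift}
The class of $N\times\{\mathrm{pt}\}\subset P$ lies in the image of $\MSO_d(B)\to\MSO_d(P)$.
\end{prop}

\begin{proof}
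Write $\MSO_*(P,B)$ for the bordism of the mapping cylinder of $B\to P$ relative to $B$. The skeleta of $P$ give an increasing filtration $\mathcal F_p$ of these groups, with $\mathcal F_{-1}=0$, and a spectral sequence
\[
E^2_{p,q+1}=H_p\bigl(P;\rMSO_q(F(K))\bigr)\Longrightarrow\MSO_{p+q+1}(P,B).
\]
Since $F(K)$ is simply connected, these terms vanish for $q\le1$. Hence $\mathcal F_{r-3}$ is all of $\MSO_r(P,B)$.

Let $\theta:P\to S^1$ be one of the $d-2$ circle coordinates, and let $\xi\in H^1(P;\Z)$ be its class. Cutting a singular manifold along a transversal level set of $\theta$ defines compatible operators $\partial_\theta$ of degree $-1$ on $\MSO_*(P)$ and $\MSO_*(P,B)$. Equivalently, $\partial_\theta$ is the composition
\[
\MSO_r(P,B)\xrightarrow{(\mathrm{id},\theta)_*}\MSO_r\bigl((P,B)\times(S^1,\mathrm{pt})\bigr)\cong\MSO_{r-1}(P,B).
\]

Deform $(\mathrm{id},\theta):P\to P\times S^1$ to a cellular map, and cover the deformation by bundle maps $B\to B\times S^1$. The spectral sequence over $P\times(S^1,\mathrm{pt})$ is the one over $P$ with $p$ shifted by one. So $\partial_\theta$ takes $\mathcal F_p$ to $\mathcal F_{p-1}$, and it induces on $E^2$ the cap product with $\pm\xi$. By Proposition~\ref{cobound}, this induced map is zero. It is then zero on $E^\infty$ as well, which means that
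\[
\partial_\theta(\mathcal F_p)\subset\mathcal F_{p-2}.
\]

Since $\dim P=2d-2$, the image of $[P]$ in $\MSO_{2d-2}(P,B)$ lies in $\mathcal F_{2d-5}$. Apply the $d-2$ operators $\partial_\theta$ in turn. They take $[P]$ to $\pm[N\times\{\mathrm{pt}\}]$, and they take $\mathcal F_{2d-5}$ into $\mathcal F_{-1}=0$. So the class of $N$ vanishes in $\MSO_d(P,B)$, and exactness finishes the proof.
\end{proof}

We will use the following standard fact. Suppose that a closed oriented manifold of dimension at least $4$ maps to a connected space with finitely presented fundamental group. Then surgeries on $0$-spheres and $1$-spheres, performed over that space, make the manifold connected and the map an isomorphism on $\pi_1$.

\begin{thm}\label{mainB}
For every closed oriented manifold $N$ of dimension $d\ge4$, there are a closed oriented $d$-manifold $M$ and a degree one map $M\to N$ such that
\[
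\pi_1(M)=\pi_1(N)\times\Z^{d-2}\qquad\text{and}\qquad\dim_{mc}\wt M=2.
\]
\end{thm}

\begin{proof}
Represent the lift from Proposition~\ref{lift} by a map $M\to B$ that is an isomorphism on $\pi_1$. Since $M$ is bordant to $N$ over $P$, the composition $M\to B\to P\to N$ has degree one. By Proposition~\ref{univ}, $\dim_{mc}\wt M\le2$.

Two of the generators of $\Z^{d-2}$ commute, so they define a map $T^2\to M$. The corresponding coordinates of $P$ give a left homotopy inverse. Proposition~\ref{lower} now gives the equality.
\end{proof}

Taking $N=T^d$ and using Theorem~\ref{amenable}, we obtain the following.

\begin{cor}\label{gap}
For every $d\ge4$, there is a closed oriented $d$-manifold $M$ with $\pi_1(M)=\Z^{2d-2}$ such that $\dim_{mc}\wt M=2$ and $\dim_{MC}\wt M=d$.
\end{cor}

\begin{rem}
The version of Rudyak's conjecture for $\dim_{mc}$ considered in~\cite[Section 7]{DDJ} predicts $\dim_{mc}\wt M\ge\dim_{mc}\wt N$ for a degree one map $M\to N$. It already conflicts with~\cite[Theorem 10.1]{DDJ}, because $SP^n(M_g)$ has a degree one map to $T^{2n}$ for $n<g$. Theorem~\ref{mainB} shows that it fails for \emph{every} target of dimension at least $4$ with $\dim_{mc}\wt N\ge3$. Our maps are not injective on $\pi_1$, so they say nothing about the birational case.
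\end{rem}

\section{The possible values of the two dimensions}\label{values}

In this section, we show that Corollary~\ref{gap} is optimal. The condition $d\ge4$ is needed because the two dimensions agree for $d\le3$, see~\cite[Section 7]{DDJ}. The next result shows that the value $2$ cannot be lowered.

\begin{thm}\label{mainC}
A pair $(k,l)$ of non-negative integers equals $(\dim_{mc}\wt M,\dim_{MC}\wt M)$ for some closed manifold $M$ if and only if $k=l$ or $2\le k<l$.
\end{thm}

\begin{proof}
\emph{Necessity.} We always have $k\le l$. If $k=0$, then $\wt M$ is compact and $l=0$. For $k=1$, we use distance annuli as in~\cite[Corollary 10.11]{GL}. Since $\wt M$ is simply connected, a map from $\wt M$ to a graph lifts to a tree. So there is a map $f$ to a tree whose fibers have diameter at most some $C$.

Fix $o\in\wt M$. Let $x$ and $y$ lie in one component of the annulus $\{j-1<\operatorname{dist}(o,\cdot)<j+1\}$, where $j\ge0$ is an integer. Consider the fiber over the median of $f(o)$, $f(x)$, and $f(y)$. It meets a path from $x$ to $y$ in the annulus. It also meets minimizing geodesics from $o$ to $x$ and from $o$ to $y$, say at $x'$ and $y'$. Then $x'$ and $y'$ are at distance at least $j-1-C$ from $o$, and so $\operatorname{dist}(x,y)\le3C+4$.

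Thus, the components of all the annuli form a uniformly bounded open cover of multiplicity two. The functions $\max\{0,1-|\operatorname{dist}(o,\cdot)-j|\}$ define a proper, Lipschitz, uniformly cobounded map to its nerve. Hence $l=1$.

\emph{Sufficiency.} A simply connected closed manifold gives $(0,0)$, and $T^k$ gives $(k,k)$. Suppose that $k\ge2$ and $l\ge k+2$. Take $M$ from Corollary~\ref{gap} with $d=l-k+2$. The $l$-manifold $M\times T^{k-2}$ realizes $(k,l)$, by Proposition~\ref{lower} and Theorem~\ref{amenable}.

It remains to treat $l=k+1$ with $k\ge2$. Apply Proposition~\ref{lift} to $N=T^3$ and $P=T^4$. We get a closed oriented $3$-manifold $M_0\to B$ that is bordant to $T^3$ over $T^4$. Perform surgeries on $0$- and $1$-spheres in $M_0\times S^2\to B$ to get a $5$-manifold $M\to B$ inducing an isomorphism on $\pi_1$. Put $Y=M\times T^{k-2}$. Propositions~\ref{univ} and~\ref{lower} give $\dim_{mc}\wt Y=k$.

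Up to homotopy, the trace $Z$ of the surgeries is $M_0\times S^2$ with cells of dimensions $1$ and $2$ attached. So $Z\to T^4$ deforms into the $3$-skeleton. Hence the classifying map of $Y$ deforms into the $(k+1)$-skeleton of $T^{k+2}$. Lifting a simplicial approximation gives $\dim_{MC}\wt Y\le k+1$.

Dually, $Z$ is $M$ with cells of dimensions $4$ and $5$ attached, so $M_0\to Z$ deforms into $M$. We obtain a map $M_0\times T^{k-1}\to Y\times S^1$. Its source has dimension $k+2\ge4$, and its fundamental class is rationally non-zero in the classifying torus of $Y\times S^1$. Surgery turns it into a map $M'\to Y\times S^1$ that is an isomorphism on $\pi_1$, with $M'$ rationally essential. By Theorem~\ref{amenable},
\[
k+2=\dim_{MC}\wt{M'}\le\dim_{MC}(\wt Y\times\R)\le\dim_{MC}\wt Y+1.
\]
So $\dim_{MC}\wt Y=k+1$.
\end{proof}

\begin{rem}
In~\cite[Section 11]{DDJ}, the converse to Gromov's conjecture is shown to fail for totally non-spin manifolds of dimensions $4\le d\le8$, by examples with $\dim_{mc}\le d-2$. Take instead a manifold from Corollary~\ref{gap}, and form its connected sum with a simply connected non-spin manifold. The result is totally non-spin and still has $\dim_{mc}=2$. It has a degree one map to $T^d$, so it carries no metric of positive scalar curvature by~\cite{SY}. Thus, for every $d\ge4$, the converse fails even under the hypothesis $\dim_{mc}\wt M\le2$.
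\end{rem}

The manifolds of Corollary~\ref{gap} come from bordism theory, and we have no control over their geometry. Symmetric products, on the other hand, are projective. This suggests the following.

\begin{question}
Does every closed K\"ahler manifold $M$ satisfy $\dim_{MC}\wt M\le2\dim_{mc}\wt M$? By Theorem~\ref{mainA}, such an inequality would be sharp in every complex dimension $n\ge2$.
\end{question}

\end{document}
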